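\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ug}{\underline\gamma}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\title{Convergence to the minimal pulsating wave\\ in close-to-periodic KPP media: the sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giletti proved that solutions of a one-dimensional KPP equation approach the minimal pulsating wave of a periodic problem if the nonlinearity tends to the periodic one like $e^{-2\lambda_*x}$, and he expected slower rates to suffice. We show that, for $C^1$ nonlinearities with a slightly smoother periodic limit, the right rate is $o((\log x)^{-2})$. This rate is sufficient, whereas $a(\log x)^{-2}$ is insufficient for every $a>0$. No rate is needed if the modulus of continuity $\omega$ of $f(x,u)/u$ at $u=0$ satisfies $\int_0\sqrt{\omega(\theta)}\,(\theta|\log\theta|)^{-1}d\theta<\infty$, and this condition is also sharp. Under it, we give necessary and sufficient conditions for convergence, on both the medium and the initial datum.
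\end{abstract}

\section{Introduction}

This paper deals with the large time behavior of solutions of
\begin{equation}\label{RD}
\partial_t u=\partial_{xx}u+f(x,u),\qquad t>0,\ x\in\R .
\end{equation}
The function $f$ is measurable in $x$, locally Lipschitz in $u\ge0$ uniformly in $x$, and vanishes at $u=0$. We write $f(x,u)=u\,g(x,u)$, and we call $f$ \emph{KPP} if
\begin{equation}\label{KPP}
\begin{array}{c}
\displaystyle \inf_{x\in\R}\big(g(x,s_1)-g(x,s_2)\big)>0\quad\text{for all }0<s_1<s_2,\\[6pt]
g(x,u)\to r(x):=\partial_uf(x,0)\quad\text{as }u\to0,\text{ uniformly in }x,\\[4pt]
\displaystyle\text{\eqref{RD} has a bounded stationary solution $p>0$ with }\liminf_{x\to+\infty}p(x)>0 .
\end{array}
\end{equation}
These properties follow from the standing assumptions of \cite{G}. Initial data are measurable, satisfy $0\le u_0\le p$, and are not almost everywhere zero. We ask how close to periodic the medium has to be near $+\infty$ for the solution to take the shape of the minimal pulsating wave.

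\subsection{In periodic media}

Let $\tilde f=u\tilde g$ be KPP and $L$-periodic in $x$. We denote its linearization by $\tilde r$ and its $L$-periodic stationary state by $\tilde p$, and we consider the limiting problem
\begin{equation}\label{lim}
\partial_t u=\partial_{xx}u+\tilde f(x,u).
\end{equation}

\begin{defi}
A \emph{pulsating wave} with speed $c>0$ is an entire solution $0<u<\tilde p$ of \eqref{lim} such that $u(t+L/c,x+L)=u(t,x)$, $u(-\infty,\cdot)=0$ and $u(+\infty,\cdot)=\tilde p$.
\end{defi}

Let $\ug>0$ be the periodic principal eigenvalue of $\partial_{xx}+\tilde r$. By Floquet theory, for $\gamma>\ug$ there are a unique $\lambda(\gamma)>0$ and a unique $\tilde\phi_\gamma>0$ with
\[
\tilde\phi_\gamma''+\tilde r\tilde\phi_\gamma=\gamma\tilde\phi_\gamma,\qquad \tilde\phi_\gamma(x+L)=e^{-\lambda(\gamma)L}\tilde\phi_\gamma(x),\qquad\tilde\phi_\gamma(0)=1 .
\]
The function $\lambda$ is smooth, increasing and strictly concave. It vanishes at $\ug$ and grows like $\sqrt\gamma$. Set
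\[
c(\gamma)=\gamma/\lambda(\gamma),\qquad w(\gamma)=1/\lambda'(\gamma).
\]
Then $c$ has a unique minimum point $\gamma_*$. We put $\lambda_*=\lambda(\gamma_*)$ and $c^*=c(\gamma_*)=w(\gamma_*)$. On $(\ug,\gamma_*)$, the function $c$ decreases and $w<c^*<c$.

The number $c^*$ is the minimal speed of pulsating waves \cite{BHR}, and the wave with this speed is unique up to time shifts \cite{HR}. We denote it by $U$, with $U(0,0)=\tilde p(0)/2$. Since $\tilde f$ is less regular here than in those works, Section~\ref{s:per} proves the properties of $U$ that we use.

In the homogeneous case, convergence to $U$ goes back to \cite{KPP}. Bramson \cite{Br} identified the initial data for which it holds; see also Lau \cite{Lau}. In periodic media, it was proved for Heaviside data in \cite{DGM}, for compactly supported data with the logarithmic delay in \cite{HNRR} (refined in \cite{LTZ}), and for differentiable data with $|u_0|+|u_0'|\le Ae^{-\lambda_*x}$ in \cite{G}. Our assumption will be the analogue of Bramson's:
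\begin{equation}\tag{D}\label{D}
\limsup_{x\to+\infty}\frac1x\log\int_x^{x+1}u_0\le-\lambda_* .
\end{equation}

\subsection{In close-to-periodic media}

The distance between the two media can be measured by
\[
d(x)=\sup\big\{|g(y,u)-\tilde g(y,u)|:\ y\ge x,\ 0<u\le\max(\|p\|_\infty,\|\tilde p\|_\infty)\big\}.
\]
The main theorem of Giletti \cite{G} gives convergence to $U(t-m(t),\cdot)$, with $m(t)=o(t)$, if $d(x)=O(e^{-2\lambda_*x})$ and $u_0$ vanishes on a right half-line. He expected the same conclusion for slower rates, and for media whose period converges quickly. For homogeneous limits, Ducrot \cite{Du} later treated algebraic rates in any dimension. By contrast, the spreading speed does not depend on the rate \cite{G,BN}.

We allow a weaker form of convergence of the medium. Fix $\xi\in C^1(\R)$ with $\xi'(x)\to0$ as $x\to+\infty$; the main case is $\xi\equiv0$. For large $k\in\mathbb N$, define $x_k$ by $x_k+\xi(x_k)=kL$, so that $x_{k+1}-x_k\to L$. The condition on the medium is
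\begin{equation}\tag{M}\label{M}
f\big(x_k+\cdot\,,\theta\tilde p(\cdot)\big)\rightharpoonup\tilde f\big(\cdot\,,\theta\tilde p(\cdot)\big)\quad\text{weakly-$*$ in $L^\infty(\R)$ as $k\to\infty$, for each $\theta\in[0,1]$.}
\end{equation}
For instance, let $f=a(x)u(1-u)$ with $a$ bounded and $\inf a>0$, and let $\tilde a$ be periodic. Then \eqref{M} holds for $a=\tilde a+o(1)$, for $a=\tilde a+b\sin(x^2)$, and for $a=\tilde a(x+\xi(x))$. The last example is a medium whose period converges arbitrarily slowly.

We say that $u$ \emph{converges to the minimal wave} if there is $m\in C^1$ with $m'(t)\to0$ (so that $m(t)=o(t)$) such that, for every $\alpha(t)\to+\infty$,
\begin{equation}\label{CV}
\sup_{x\ge\alpha(t)}\big|u(t,x)-U\big(t-m(t),x+\xi(x)\big)\big|\to0\qquad\text{as }t\to+\infty .
\end{equation}
On bounded sets, $u$ simply tends to $p$ (Lemma~\ref{l:hair}).

The decisive quantity is the size of the nonlinear part of $f$ at low densities and far to the right,
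\[
\omega(\theta,x)=\sup_{y\ge x}\big(r(y)-g(y,\theta)\big).
\]
Our condition on it is
\begin{equation}\tag{R}\label{Rc}
\lim_{Z\to+\infty}\ \limsup_{x\to+\infty}\ \int_Z^x\sqrt{\omega(e^{-z},x)}\;\frac{dz}{z}=0 .
\end{equation}

\begin{thm}\label{t:main}
Let $f$ and $\tilde f$ be KPP, with $\tilde f$ periodic, and assume \eqref{M} and \eqref{D}. Assume also either that \eqref{Rc} holds, or that $\xi\equiv0$ and $d(x)=o(1/x)$. Then $u$ converges to the minimal wave.
\end{thm}

The second alternative already contains the theorem of \cite{G}. To illustrate the first, let $\omega(\theta)=\omega(\theta,-\infty)$, and call $f$ \emph{regular} if
\begin{equation}\label{reg}
\int_0^{1/2}\frac{\sqrt{\omega(\theta)}}{\theta\,|\log\theta|}\,d\theta<\infty .
\end{equation}
This is a very weak requirement. It holds if $f$ is $C^{1,\alpha}$ at $u=0$ uniformly in $x$, and even if $\omega(\theta)\le(\log|\log\theta|)^{-2-\alpha}$ for small $\theta$. By comparison, the wave asymptotics of \cite{H}, on which the proof in \cite{G} relies, are established for $\tilde f$ of class $C^{1,\alpha}$.

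\begin{cor}\label{c:main}
Under \eqref{D}, $u$ converges to the minimal wave in each of the following cases:
\begin{itemize}
\item[(i)] $\tilde f$ is regular, $\xi\equiv0$ and $d(x)=o\big((\log x)^{-2}\big)$;
\item[(ii)] $f$ is regular and \eqref{M} holds, with no rate of convergence.
\end{itemize}
\end{cor}

Indeed, \eqref{Rc} follows in case (i) from $\omega(\theta,x)\le\tilde\omega(\theta)+2d(x)$, where $\tilde\omega$ is the modulus of $\tilde f$. In case (ii) it follows from $\omega(\theta,x)\le\omega(\theta)$.

The next two theorems show that these assumptions are sharp.

\begin{thm}\label{t:nec}
Let $f$ and $\tilde f$ be KPP, with $\tilde f$ periodic. If $u$ converges to the minimal wave, then \eqref{M} and \eqref{D} hold. In particular, for regular $f$, convergence holds if and only if \eqref{M} and \eqref{D} hold.
\end{thm}

\begin{thm}\label{t:counter}
Let $\tilde f=u(1-u)$, and let $\Omega(\theta,x)$ be one of the following:
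\begin{itemize}
\item[(i)] $\Omega=a\,(\log(2+|x|))^{-2}$, with any $a>0$;
\item[(ii)] $\Omega=\Omega(\theta)$, any nondecreasing function with $\Omega(0^+)=0$ for which the integral \eqref{reg} diverges, and with $\Omega(\theta)\ge|\log\theta|^{-1/4}$ for small $\theta$.
\end{itemize}
Then there is a continuous KPP function $f$, with $p\equiv r\equiv1$ and of class $C^1$ in $u\in[0,1]$ uniformly in $x$, such that $f(x,\cdot)\to\tilde f$ in $C^1([0,1])$ as $x\to+\infty$ and
\[
0\le\tilde f(u)-f(x,u)\le\Omega(u,x)\,u\qquad\text{for }0<u\le1,
\]
but for which \eqref{CV}, with $\xi\equiv0$, fails for every datum $u_0\le\mathbf 1_{(-\infty,0]}$ and every function $m$.
\end{thm}

The lower bound in (ii) is only a normalization: adding $|\log\theta|^{-1/4}$ to a modulus does not affect the convergence of \eqref{reg}. One case remains open. If the periodic limit $\tilde f$ itself fails to be regular, we obtain the rate $o(1/x)$, and we do not know whether $o((\log x)^{-2})$ suffices.

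\begin{rmq}
The estimate $m(t)=o(t)$ cannot be improved in Corollary~\ref{c:main}(ii). Take $f=(1-b(x))u(1-u)$ with $0\le-b'\le b\le1/2$ and $b(+\infty)=0$. Then $\exp(2t-x-\frac14\int_0^xb)$ is a supersolution. So for $u_0\le\mathbf 1_{(-\infty,0]}$ the front reaches $x$ with a delay of at least $\frac18\int_0^xb-C$, which can exceed any given sublinear function.
\end{rmq}

Let us explain where \eqref{Rc} comes from. Ahead of the front, $u$ is fed along the characteristics of the linearized equation. The temporal growth rate $\gamma$ is conserved along them, however slowly $r$ converges. Only the nonlinear term can modify $\gamma$. If this term has size $\eta$, it can change $\gamma$ by an amount of order $\sqrt\eta$ on each dyadic time scale, and \eqref{Rc} says that these changes have a small sum.

An accumulation of this kind over many scales was found by Khanin, Khmelev and Sobolevskii \cite{KKS} for Lagrangian minimizers in bounded time-dependent potentials. The linear solutions $e^{\gamma t}\phi_\gamma(x)$ are a classical tool in heterogeneous KPP equations \cite{Z,NR}. Our last step, a steepness comparison with truncated supercritical waves, follows the idea of \cite{Lau,G}. It is also known that a rough nonlinearity at $u=0$ can change the \emph{position} of a homogeneous front \cite{BoH}; in Theorem~\ref{t:counter} it changes the \emph{profile}.

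\section{Preliminaries}

Solutions belong to $W^{1,2}_{q,\rm loc}$ for all $q<\infty$. The comparison principle, the strong maximum principle, the Harnack inequality and interior estimates all apply in this class. Unless otherwise stated, solutions lie between $0$ and the positive stationary state of their equation.

Since $g$ decreases in $u$, the function $\kappa u$ is a subsolution for $\kappa\le1$ and a supersolution for $\kappa\ge1$. For the same reason, solutions and nonnegative differences of two solutions are subsolutions of
\begin{equation}\label{lin}
\partial_tv=\partial_{xx}v+r(x)v .
\end{equation}
Iterating the Harnack inequality gives, for every $M>0$,
\begin{equation}\label{har}
u(t+\tau,x)\ge e^{-C_M\tau}u(t,y)\qquad\text{if }t\ge1,\ \tau\ge1,\ |x-y|\le M\tau .
\end{equation}

\subsection{Limit media and invasion}

Let $y_n\to+\infty$. Along a subsequence, $f(y_n+\cdot,s)\rightharpoonup f_\infty(\cdot,s)$ weakly-$*$ for all $s\ge0$, and $p(y_n+\cdot)\to p_\infty$ locally uniformly, with $\inf p_\infty>0$. If continuous functions $u_n$ tend locally uniformly to $u_\infty$, then $f(y_n+x,u_n)\to f_\infty(x,u_\infty)$ as distributions, as one sees by approximating $u_\infty$ by step functions. So limits of translated solutions solve the equation with reaction $f_\infty$, which is again KPP. We call $f_\infty$ a \emph{limit medium}.

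In any KPP medium,
\begin{equation}\label{liou}
\text{a positive stationary solution $q$ with $q/p$ bounded is equal to $p$.}
\end{equation}
Indeed, $z=q/p$ solves $(p^2z')'=p^2z\,(g(x,p)-g(x,zp))$, and the right side has the sign of $z-1$. Thus $|z-1|$ is a bounded convex function of the variable $\int_0^xp^{-2}$, which ranges over $\R$. Hence $z$ is constant, and the equation forces $z=1$.

Under \eqref{M}, every limit medium along $(x_k)$ agrees with $\tilde f$ for $0\le u\le\tilde p(x)$. By \eqref{liou} and \eqref{KPP}, it follows that $p(x_k+\cdot)\to\tilde p$, that $r(x_k+\cdot)\rightharpoonup\tilde r$, and that limits of solutions translated by $x_k$ solve \eqref{lim}.

\begin{lem}\label{l:hair}
Every nonzero solution tends to $p$ locally uniformly. Moreover, there are $X_0$ and, for each $\eps>0$, a constant $C_\eps$ with the following property. If $x_0\ge X_0$, $t_0\ge1$, $b\ge0$ and $u(t_0,x_0)\ge e^{-b}$, then
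\[
u(t,x_0)>p(x_0)-\eps\qquad\text{for all }t\ge t_0+C_\eps(1+b).
\]
\end{lem}

\begin{proof}
Let $p_-=\inf_{\R_+}p$, $\beta=\inf_x(g(x,p_-/2)-g(x,p_-))$ and $\kappa_0=p_-/(2\|p\|_\infty)$. Choose $X_0$ so large that, for all $y\ge X_0$, the principal Dirichlet eigenvalue of $\psi\mapsto-p^{-2}(p^2\psi')'$ on $(y-X_0,y+X_0)$ is at most $\beta/2$. Let $\psi_y$ be the eigenfunction with maximum $1$, extended by $0$. Then $\min(\kappa e^{\beta t/2},\kappa_0)\,p\psi_y$ is a subsolution for every $\kappa>0$. With \eqref{har}, this gives $u(t,\cdot)\ge\kappa_0p\psi_{x_0}$ for $t\ge t_0+C(1+b)$.

The solution $z_y$ starting from $\kappa_0p\psi_y$ is nondecreasing in time, so it tends to $p$ by \eqref{liou}. It remains to see that $z_y(t,y)-p(y)\to0$ uniformly in $y\ge X_0$. If not, we translate by $y$ and pass to the limit. This gives a nonzero solution, nondecreasing in time, in a translate of $f$ or in a limit medium, whose limit as $t\to+\infty$ contradicts \eqref{liou}.
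\end{proof}

We define the arrival time
\[
T(x)=\inf\{t\ge1:\ u(t,x)\ge p(x)/2\}.
\]
If $T(x)>1$, then $u(T(x),x)=p(x)/2$. By \eqref{har} and Lemma~\ref{l:hair},
\begin{equation}\label{Tlip}
|T(x)-T(y)|\le C(1+|x-y|)\qquad\text{for }x,y\ge X_0 .
\end{equation}

\subsection{Steepness}

\begin{defi}
A function $u_1$ is \emph{steeper} than $u_2$ if there are no points $x<x'$ with $u_1(x)<u_2(x)$ and $u_1(x')>u_2(x')$.
\end{defi}

This relation is preserved under pointwise limits. The next lemma is the simplest case of the zero number principle \cite{An,DGM}.

\begin{lem}\label{l:steep}
Let $-\infty\le X<+\infty$, and let $u_1,u_2$ be bounded solutions of \eqref{RD} for $t>0$, $x>X$. If $X$ is finite, assume that $u_1\ge u_2$ on $x=X$. Assume that, for some $a\ge X$, the difference $u_1(0,\cdot)-u_2(0,\cdot)$ is nonnegative on $(X,a)$ and nonpositive on $(a,+\infty)$. Then $u_1(t,\cdot)$ is steeper than $u_2(t,\cdot)$ for all $t>0$.
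\end{lem}

\begin{proof}
The difference $z=u_1-u_2$ solves a linear equation with a bounded potential. By approximating its data, we may assume that $z$ is continuous up to the boundary. Suppose that $z(t,x)<0<z(t,x')$ with $x<x'$. We work in the strip of times $[0,t]$. By the maximum principle, a path in $\{z<0\}$ joins $(t,x)$ to $\{0\}\times(a,+\infty)$. Likewise, a path in $\{z>0\}$ joins $(t,x')$ to $\{0\}\times(X,a)$ or to the lateral boundary. These paths must cross, which is impossible.
\end{proof}

Suppose that two entire solutions are each steeper than the other for all $t\le0$. Then their difference has a constant sign at each such time. By the strong maximum principle,
\begin{equation}\label{mut}
\text{if they agree at $(0,0)$, they coincide.}
\end{equation}

\section{Spreading in a close-to-periodic medium}

In this section we assume only \eqref{M}. In particular, the results apply to \eqref{lim}.

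\subsection{Exponential solutions and characteristics}

\begin{lem}\label{l:exp}
Let $J\subset(\ug,+\infty)$ be a compact interval. There are $X\ge X_0$ and $K\ge1$ such that, for $\gamma\in J$, the equation $\phi''+r\phi=\gamma\phi$ has a positive solution $\phi_\gamma$ on $[X,+\infty)$ with $\phi_\gamma(x_k+\cdot)/\phi_\gamma(x_k)\to\tilde\phi_\gamma$ locally uniformly. The function $\Lambda_\gamma=-\phi_\gamma'/\phi_\gamma$ is $C^2$ in $\gamma$, and
\begin{equation}\label{Lam}
|\Lambda_\gamma|\le K,\qquad K^{-1}\le\partial_\gamma\Lambda_\gamma\le K,\qquad K^{-1}\le-\partial_\gamma^2\Lambda_\gamma\le K .
\end{equation}
Moreover, $\Phi_\gamma(y,x):=\int_y^x\Lambda_\gamma$ satisfies, for every $\eps>0$ and all $\gamma\in J$ and $x,y\ge X$,
\begin{equation}\label{Phi}
|\Phi_\gamma(y,x)-\lambda(\gamma)(x-y)|+|\partial_\gamma\Phi_\gamma(y,x)-(x-y)/w(\gamma)|\le\eps|x-y|+C_\eps .
\end{equation}
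\end{lem}

\begin{proof}
We work on a slightly larger interval than $J$. Since $r(x_k+\cdot)\rightharpoonup\tilde r$, the transfer matrices $M_k(\gamma)$ from $x_k$ to $x_{k+1}$ converge, uniformly in $\gamma$, to the periodic monodromy matrix $M(\gamma)$. Its eigenvalues are $e^{\mp\lambda(\gamma)L}$.

On the projective line, take a closed arc $I$ around the stable direction of $M(\gamma)$ that avoids the unstable direction. The matrix $M(\gamma)^{-1}$ maps $I$ into its interior. So does $M_k(\gamma')^{-1}$, for large $k$ and $\gamma'$ near $\gamma$. Intersecting the nested preimages of $I$, we find a solution whose Cauchy data at $x_k$ lie in $I$ for all large $k$. Any normalized limit of its translates by $x_k$ solves the periodic equation and has its whole forward orbit in $I$. Such a limit is therefore the stable solution.

By compactness we obtain $\phi_\gamma$, with $\phi_\gamma(x_k+\cdot)/\phi_\gamma(x_k)\to\tilde\phi_\gamma$ in $C^1_{\rm loc}$ uniformly in $\gamma$. This gives positivity, the bound on $|\Lambda_\gamma|$, and the estimate of $\Phi_\gamma$ in \eqref{Phi}. Integrating the Wronskian, we get
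\[
\Lambda_{\gamma'}(x)-\Lambda_\gamma(x)=(\gamma'-\gamma)\int_x^\infty e^{-\Phi_\gamma(x,y)-\Phi_{\gamma'}(x,y)}\,dy .
\]
Hence
\[
\partial_\gamma\Lambda_\gamma(x)=\int_x^\infty e^{-2\Phi_\gamma(x,y)}dy,\qquad
\partial^2_\gamma\Lambda_\gamma(x)=-2\int_x^\infty\partial_\gamma\Phi_\gamma(x,y)\,e^{-2\Phi_\gamma(x,y)}dy,
\]
and \eqref{Lam} follows. Finally, $\partial_\gamma\Phi_\gamma$ differs from $(\Phi_{\gamma+h}-\Phi_\gamma)/h$ by at most $Kh|x-y|$. This completes the proof of \eqref{Phi}.
\end{proof}

Fix a \emph{target} $(t_0,x_0)$. We define a solution $v_\gamma$ of \eqref{lin}, and its \emph{characteristic} $s\mapsto(t_0-s,y_\gamma(s))$, by
\[
v_\gamma(t,x)=e^{\gamma(t-t_0)}\frac{\phi_\gamma(x)}{\phi_\gamma(x_0)},\qquad\partial_\gamma\Phi_\gamma\big(y_\gamma(s),x_0\big)=s\ge0 .
\]
The characteristic is defined as long as $y_\gamma(s)\ge X$. By \eqref{Lam}, $K^{-1}\le-y_\gamma'\le K$, and $y_\gamma(s)$ decreases with $\gamma$. By \eqref{Phi}, uniformly in the target and in $\gamma\in J$,
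\begin{equation}\label{char}
y_\gamma(s)=x_0-w(\gamma)s+o(s),\qquad\log v_\gamma(t_0-s,y_\gamma(s))=-\sigma(\gamma)s+o(s).
\end{equation}
Here $\sigma(\gamma)=\gamma-\lambda(\gamma)w(\gamma)$, which is positive for $\gamma<\gamma_*$.

The strict concavity of $\Phi_\gamma$ in $\gamma$ gives the following estimate. For $\gamma<\gamma'$ in $J$,
\begin{equation}\label{gain}
v_{\gamma'}(t_0-s,y)\le\exp\Big(-\frac{(\gamma'-\gamma)^2s}{2K^2}\Big)\,v_\gamma(t_0-s,y)\qquad\text{for all }y\ge y_\gamma(s).
\end{equation}
Indeed, $\log(v_{\gamma'}/v_\gamma)=(\Phi_{\gamma'}-\Phi_\gamma)(y,x_0)-(\gamma'-\gamma)s$ decreases in $y$. At $y=y_\gamma(s)$, Taylor's formula bounds it by $-(\gamma'-\gamma)^2(x_0-y)/(2K)$, and $x_0-y\ge s/K$.

\subsection{Propagation along a characteristic}

\begin{lem}\label{l:ray}
Let $J\subset(\ug,\gamma_*)$ be a compact interval. There are $X_1$ and $K_1$ with the following property. Let $\gamma\in J$, $t_0-s\ge1$, $y=y_\gamma(s)\ge X_1$, and
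\[
0<\sqrt s+s\,\omega(e^{-\sqrt s},y)\le E\le s/K_1 .
\]
If $u(t_0-s,y)\ge e^{K_1E}v_\gamma(t_0-s,y)$, then $u(t_0,x_0)>p(x_0)/2$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:exp} on a slightly larger interval, and take $X_1=X$. Note that $s\ge K_1^2$, so $s$ is as large as we wish. Put $h=s^{-1/2}$ and
\[
z=3v_\gamma-v_{\gamma-h}-v_{\gamma+h}.
\]
This function solves \eqref{lin}, and $z(t_0,x_0)=1$.

For $0\le s'\le s$ and $x\ge y$, let $q=\partial_\gamma\Phi_\gamma(x,x_0)-s'$. Then $|q|$ is comparable to $|x-y_\gamma(s')|$, and $|x-x_0|\le K(|q|+s)$. By Taylor's formula,
\[
\log\frac{v_{\gamma\pm h}}{v_\gamma}(t_0-s',x)=\pm hq+O(h^2|q|+1).
\]
So $z>0$ forces $|q|=O(1/h)$. By \eqref{char}, $v_\gamma$ is bounded on its characteristic. Using also $|\Lambda_\gamma|\le K$, we find $C\ge1$, depending only on $J$ and $f$, such that
\[
z(t_0-s',x)>0\quad\Longrightarrow\quad|x-y_\gamma(s')|\le C\sqrt s\quad\text{and}\quad z(t_0-s',x)\le e^{C\sqrt s}.
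\]

Let $a>CK$ be a constant to be chosen, and assume $K_1>a+1$. Put $\eta=\omega(e^{-\sqrt s},y)$ and $t_1=t_0-s+E$. For $t_1\le t\le t_0-aE$ and $x\ge y$, define
\[
\underline u(t,x)=e^{-(C+1)\sqrt s-\eta(t-t_1)}\,z^+(t+aE,x).
\]
This function vanishes at $x=y$, because $y_\gamma(s-(a+1)E)-y>CE$. It is at most $e^{-\sqrt s}$, so $g(x,\underline u)\ge r(x)-\eta$ and $\underline u$ is a subsolution of \eqref{RD}.

At time $t_1$, the support of $\underline u$ lies within distance $C_aE$ of $y$, and there $\underline u\le e^{C_aE}v_\gamma(t_0-s,y)$. Here $C_a$ depends only on $a$, $J$ and $f$. By \eqref{har} with $\tau=E$, we get $u(t_1,\cdot)\ge\underline u(t_1,\cdot)$ once $K_1$ is large enough in terms of $a$. Therefore
\[
u(t_0-aE,x_0)\ge e^{-(C+1)\sqrt s-\eta s}\ge e^{-(C+1)E}.
\]
If $a$ was chosen large enough in terms of $C$, Lemma~\ref{l:hair} gives $u(t_0,x_0)>p(x_0)/2$.
\end{proof}

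\begin{lem}\label{l:speed}
\begin{itemize}
\item[(i)] Let $\gamma\in(\ug,\gamma_*)$. If $\limsup_{x\to+\infty}x^{-1}\log u(1,x)>-\lambda(\gamma)$, then
\[
\liminf_{x\to+\infty}T(x)/x\le1/c(\gamma).
\]
\item[(ii)] Under \eqref{D}, $u(1,x)\le C_\eps e^{-(\lambda_*-\eps)x}$ for every small $\eps>0$, and $T(x)/x\to1/c^*$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\gamma\in(\ug,\gamma_*)$, and write $\lambda,w,\sigma$ for the values at $\gamma$. Let $\sigma'<\sigma$ and $y\ge X_1$. Apply Lemma~\ref{l:ray} with $x_0=y+w\tau$, $s=\partial_\gamma\Phi_\gamma(y,x_0)=\tau+o(\tau)$, $t_0=1+s$, and $E$ a small multiple of $s$. In view of \eqref{char}, we obtain, as $\tau\to+\infty$ and uniformly in $y$,
\begin{equation}\label{rough}
u(1,y)\ge e^{-\sigma'\tau}\quad\Longrightarrow\quad T(y+w\tau)\le\tau+o(\tau).
\end{equation}

In case (i), there are $\lambda_1<\lambda$ and $y_n\to+\infty$ with $u(1,y_n)\ge e^{-\lambda_1y_n}$. Take $\tau_n=\lambda y_n/\sigma$. Then \eqref{rough} applies, and $y_n+w\tau_n=c(\gamma)\tau_n$. This proves (i).

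For (ii), take $y=X_1$ in \eqref{rough} and let $\gamma\uparrow\gamma_*$. This gives $\limsup T(x)/x\le1/c^*$. The bound on $u(1,\cdot)$ follows from \eqref{D} by convolution with the heat kernel. Hence, for each $\gamma\in(\ug,\gamma_*)$, the comparison principle gives $u\le Ce^{\gamma t}\phi_\gamma$ for $t\ge1$ and $x\ge X$. So $\liminf T(x)/x\ge1/c(\gamma)$, and we let $\gamma\uparrow\gamma_*$.
\end{proof}

\section{Pulsating waves of the limiting problem}\label{s:per}

This section concerns \eqref{lim} only. For smoother $\tilde f$ its results are known \cite{BHR,DGM,H,HR}. The construction of $U$ below is that of \cite{DGM}.

\begin{prop}\label{p:U}
There is a pulsating wave $U$ with speed $c^*$ and $U(0,0)=\tilde p(0)/2$ that is increasing in $t$ and, at every time, steeper than any entire solution. It is the only entire solution such that $U(t+L/c^*,x+L)=U(t,x)$ and $U(0,0)=\tilde p(0)/2$.
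\end{prop}

\begin{proof}
Let $H$ be the solution with datum $\tilde p\,\mathbf 1_{(-\infty,0)}$, and let $\tau_k$ be its arrival time at $kL$. By Lemma~\ref{l:steep}, any limit $U$ of $H(\tau_k+\cdot,kL+\cdot)$ is steeper than every entire solution. By \eqref{mut}, this limit is unique.

The time shifts of $U$ are mutually steeper. So if $U(t_1,x)=U(t_2,x)$ with $t_1\neq t_2$, then $U$ is periodic in time, which contradicts Lemma~\ref{l:hair}. Hence $U$ increases in $t$. By \eqref{liou}, it goes from $0$ to $\tilde p$.

The sequence $\tau_{k+1}-\tau_k$ is bounded by \eqref{Tlip}. Each of its limit points $s$ satisfies $U(t+s,x+L)=U(t,x)$. By monotonicity there is only one such $s$, and $s=L/c^*$ by Lemma~\ref{l:speed}(ii).

Now let $\hat U$ be an entire solution with the same periodicity and normalization. Let $U^s=U(\cdot-s,\cdot)$ with $s>0$. Since $U^s(0,0)<\hat U(0,0)$, steepness gives $U^s(0,\cdot)\le\hat U(0,\cdot)$ on $\R_+$. The ratio $\hat U(t,0)/U^s(t,0)$ tends to $1$ as $t\to+\infty$. So its infimum $\kappa$ over $t\ge0$ lies in $(0,1]$, and is attained if $\kappa<1$.

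By comparison, $\hat U\ge\kappa U^s$ for $t,x\ge0$, and hence on $\R^2$ by periodicity. If $\kappa<1$, then $\kappa U^s$ is a strict subsolution touching $\hat U$ from below, which is impossible. Thus $\hat U\ge U^s$. Letting $s\to0$ and applying the strong maximum principle at $(0,0)$, we get $\hat U=U$.
\end{proof}

\begin{lem}\label{l:super}
Let $\gamma\in(\ug,\gamma_*)$, $\lambda=\lambda(\gamma)$ and $c=c(\gamma)$. There is an entire solution $U_\gamma$ such that $U_\gamma(t+L/c,x+L)=U_\gamma(t,x)$, $U_\gamma(0,0)=\tilde p(0)/2$ and, for every $\eps>0$,
\begin{equation}\label{tail}
C^{-1}e^{-\lambda(x-ct)}\le U_\gamma(t,x)\le C_\eps e^{-(\lambda-\eps)(x-ct)}\qquad\text{for }x\ge ct .
\end{equation}
Moreover, $U_\gamma\to U$ locally uniformly as $\gamma\uparrow\gamma_*$.
\end{lem}

\begin{proof}
Let $V$ be the solution with datum $\min(\tilde p,\tilde\phi_\gamma)$. Then $V\le\min(\tilde p,e^{\gamma t}\tilde\phi_\gamma)$. This gives the two inequalities below at $t=0$, and comparison extends them to all $t\ge0$:
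\[
V(t+L/c,x+L)\le V(t,x),\qquad V(t+\tau,x)\le e^{\gamma\tau}V(t,x)\quad(\tau\ge0).
\]
By the first one, the arrival times $\tau_k$ of $V$ at $kL$ satisfy $\tau_{k+1}-\tau_k\ge L/c$ for large $k$. Lemma~\ref{l:speed}(i), applied with exponents decreasing to $\gamma$, and \eqref{Tlip} give $\liminf\tau_k/k\le L/c$. Hence $\tau_{k+1}-\tau_k\to L/c$ along a subsequence.

Let $U_\gamma$ be a limit of $V(\tau_k+\cdot,kL+\cdot)$ along this subsequence. It satisfies both inequalities, and the first is an equality at $(0,0)$. By the strong maximum principle, the first is an equality everywhere. Periodicity and the second inequality then give the lower bound in \eqref{tail}.

Since $U_\gamma(kL/c,kL)=\tilde p(0)/2$, Lemma~\ref{l:hair} and \eqref{Tlip} show that the arrival times of $U_\gamma$ satisfy $T(x)\ge x/c-C$. Lemma~\ref{l:speed}(i), applied with exponents increasing to $\gamma$, then gives $\limsup x^{-1}\log U_\gamma(1,x)\le-\lambda$. The upper bound in \eqref{tail} follows from \eqref{har} and periodicity.

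The last assertion follows from compactness and the uniqueness part of Proposition~\ref{p:U}.
\end{proof}

\section{Convergence in a close-to-periodic medium}

We assume \eqref{M} and \eqref{D} until Section~\ref{s:nec}.

\subsection{The tail of the solution, scale by scale}

The following estimate is the heart of the proof, and the only place where \eqref{Rc} is used.

\begin{prop}\label{p:tail}
Assume \eqref{Rc}, and let $\gamma\in(\ug,\gamma_*)$ and $\eps>0$. There is $S$ such that, for all large $x_0$, with the target $(t_0,x_0)=(T(x_0),x_0)$,
\[
u(t_0-s,y)\le e^{\eps s}\,v_\gamma(t_0-s,y)\qquad\text{for all }S\le s<t_0-1\text{ and }y\ge y_\gamma(s).
\]
\end{prop}

\begin{proof}
Fix $\bar\gamma\in(\gamma,\gamma_*)$. Let $K$ be given by Lemma~\ref{l:exp} on $[\gamma,\gamma_*]$, and $K_1$ by Lemma~\ref{l:ray} on $[\gamma,\bar\gamma]$. We know that $x_0\sim c^*t_0$ and $w(\bar\gamma)<c^*$. So there is $b>0$ such that, for large $x_0$, all characteristics with exponent in $[\gamma,\bar\gamma]$ stay in $\{y\ge bx_0\}$ back to time $1$. Define the nonincreasing function
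\[
\eta(s')=s'^{-1/2}+\omega\big(e^{-\sqrt{s'}},bx_0\big).
\]
Let $N$ be the largest integer with $2^Ns<t_0-1$. Put $s_j=2^js$ for $0\le j\le N$, and $s_{N+1}=t_0-1$. Define
\[
\gamma_0=\gamma,\qquad\gamma_{j+1}=\gamma_j+2K\sqrt{K_1\eta(s_j)},\qquad E_j=2K_1s_j\,\eta(s_j).
\]
By monotonicity, and since $\sqrt{t_0}\le bx_0$,
\[
\sum_{j=0}^N\sqrt{\eta(s_j)}\le CS^{-1/4}+C\int_{\sqrt{S/2}}^{bx_0}\sqrt{\omega(e^{-z},bx_0)}\,\frac{dz}z .
\]
By \eqref{Rc}, we can therefore choose $S$ so that, for all large $x_0$, every $\gamma_j$ lies in $[\gamma,\bar\gamma]$ and $2K_1\eta(S)\le\min(1,\eps)$.

We prove by downward induction on $j$ that
\begin{equation}\label{ind}
u(t_0-s',y)\le e^{E_j}v_{\gamma_j}(t_0-s',y)\qquad\text{for }s_j\le s'\le s_{j+1},\ y\ge y_{\gamma_j}(s').
\end{equation}
The case $j=0$, $s'=s$ is the proposition.

Since $u$ is a subsolution of \eqref{lin}, it is enough to check \eqref{ind} on the parabolic boundary. On the curve $y=y_{\gamma_j}(s')$, it follows from Lemma~\ref{l:ray} with $E=s'\eta(s')$, because $u(t_0,x_0)=p(x_0)/2$. It remains to treat the initial half-line $s'=s_{j+1}$, $y\ge y_{\gamma_j}(s_{j+1})$.

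If $j<N$, this half-line lies in the region of step $j+1$. By that step and \eqref{gain},
\[
u\le e^{E_{j+1}}v_{\gamma_{j+1}}\le\exp\big(E_{j+1}-2K_1\eta(s_j)s_{j+1}\big)v_{\gamma_j}\le v_{\gamma_j}.
\]

If $j=N$, the half-line is at time $1$. Take $\gamma'\in(\bar\gamma,\gamma_*)$ so close to $\gamma_*$ that
\[
\gamma'-c^*\lambda(\gamma')<\frac{(\gamma'-\bar\gamma)^2}{2K^2}.
\]
By Lemma~\ref{l:speed}(ii) and \eqref{Phi},
\[
u(1,y)\le C\phi_{\gamma'}(y)=e^{(\gamma'-c^*\lambda(\gamma'))t_0+o(t_0)}\,v_{\gamma'}(1,y).
\]
By \eqref{gain}, this is at most $v_{\gamma_N}(1,y)$ for $y\ge y_{\gamma_N}(t_0-1)$, provided that $x_0$ is large. The induction is complete.
\end{proof}

\subsection{Identification of the limit}

Let $t_k=T(x_k)$, and let $W$ be the limit of $u(t_k+\cdot,x_k+\cdot)$ along some subsequence $k_n$. Then $W$ is an entire solution of \eqref{lim} with $W(0,0)=\tilde p(0)/2$. We show that $W=U$.

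To treat the two alternatives of Theorem~\ref{t:main} together, we introduce solutions $u_n$ of equations with reaction terms $f_n=ug_n$, and times $\tau_n\to+\infty$.
\begin{itemize}
\item Under \eqref{Rc}, we take $u_n=W$, $f_n=\tilde f$ and $\tau_n=n$.
\item If $\xi\equiv0$ and $d(x)=o(1/x)$, we take $u_n=u(t_{k_n}+\cdot,k_nL+\cdot)$, $f_n=f(k_nL+\cdot,\cdot)$ and $\tau_n=t_{k_n}-1$.
\end{itemize}
In both cases $u_n\to W$. Moreover, for any $\zeta\in(0,c^*)$ and $\eps>0$, and for large $n$,
\begin{equation}\label{AB}
|g_n(x,\cdot)-\tilde g(x,\cdot)|\le\frac\eps{\tau_n},\qquad u_n(-\tau_n,x)\le e^{-(\lambda_*-\eps)(x+c^*\tau_n)}\qquad\text{for }x\ge-\zeta\tau_n .
\end{equation}
The first inequality is meant on the range of values of $u$ used to define $d$.

In the second case, \eqref{AB} follows from Lemma~\ref{l:speed}(ii). In the first case, take $\gamma<\gamma_*$ with $w(\gamma)>\zeta$ and $\lambda(\gamma)>\lambda_*-\eps/2$. Pass to the limit in Proposition~\ref{p:tail} and use \eqref{char}. For any $\eps'>0$, large $s$ and $x\ge-\zeta s$, we get
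\[
W(-s,x)\le e^{\eps's-\gamma s}\tilde\phi_\gamma(x)\le Ce^{\eps's-\lambda(\gamma)(x+c^*s)}.
\]
Since $x+c^*s\ge(c^*-\zeta)s$, this gives \eqref{AB} for small $\eps'$.

Now fix $\ug<\gamma<\gamma'<\gamma_*$, and write $\lambda=\lambda(\gamma)$ and $\lambda_1=\lambda(\gamma')$. By strict concavity, we can choose $\zeta$ with
\[
w_1:=\frac{\gamma'-\gamma}{\lambda_1-\lambda}\ <\ \zeta\ <\ w_2:=\frac{\gamma_*-\gamma}{\lambda_*-\lambda}\ <\ c^* .
\]
Let $Q_n=\{-\tau_n<t\le0,\ x>-\zeta\tau_n\}$. Let $V_n$ and $Y_n$ be the solutions in $Q_n$, with reaction terms $f_n$ and $\tilde f$ respectively, that start from $U_\gamma(-\tau_n,\cdot)$ and vanish on $x=-\zeta\tau_n$. This initial datum tends to $0$ uniformly, so it lies below both stationary states.

\emph{The solution $u_n$ is steeper than $V_n$.} For $x\ge-\zeta\tau_n$, \eqref{tail} and \eqref{AB} give
\[
\log\frac{U_\gamma}{u_n}(-\tau_n,x)\ge(\lambda_*-\lambda)(x+w_2\tau_n)-\eps(x+c^*\tau_n)-C .
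\]
Since $\zeta<w_2$, this is positive for small $\eps$ and large $n$. On the lateral boundary, $u_n\ge0=V_n$. So Lemma~\ref{l:steep} applies.

\emph{The solutions $V_n$ tend to $U_\gamma$.} On the lateral boundary of $Q_n$, \eqref{tail} gives
\[
U_\gamma\le e^{o(\tau_n)}e^{\gamma t-\lambda x}\le e^{o(\tau_n)-(\lambda_1-\lambda)(\zeta-w_1)\tau_n}\,e^{\gamma't-\lambda_1x}\le\eps_n\,e^{\gamma't}\tilde\phi_{\gamma'}(x),
\]
with $\eps_n\to0$. The difference $U_\gamma-Y_n\ge0$ is a subsolution of the linearized periodic equation, and it vanishes initially. Hence
\[
0\le U_\gamma-Y_n\le\eps_ne^{\gamma't}\tilde\phi_{\gamma'}\qquad\text{in }Q_n .
\]
By \eqref{AB}, the function $e^{-\eps(t+\tau_n)/\tau_n}Y_n$ is a subsolution of the equation for $V_n$. The same holds with $V_n$ and $Y_n$ exchanged. So $e^{-\eps}Y_n\le V_n\le e^\eps Y_n$ for large $n$, and $V_n\to U_\gamma$ locally uniformly for $t\le0$.

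It follows that $W(t,\cdot)$ is steeper than $U_\gamma(t,\cdot)$ for $t\le0$. Letting $\gamma\uparrow\gamma_*$, we see that it is steeper than $U(t,\cdot)$. The reverse relation holds by Proposition~\ref{p:U}, so $W=U$ by \eqref{mut}. We have proved that
\begin{equation}\label{loc}
u(t_k+\cdot,x_k+\cdot)\to U\qquad\text{locally uniformly as }k\to\infty .
\end{equation}

\subsection{End of the proof of Theorem~\ref{t:main}}

The sequence $t_{k+1}-t_k$ is bounded by \eqref{Tlip}. By \eqref{loc}, each of its limit points $s$ satisfies $U(s,L)=\tilde p(0)/2$. Hence $t_{k+1}-t_k\to L/c^*$. We can therefore choose $m\in C^1$ with $m(t_k)=t_k-kL/c^*$ for large $k$ and $m'(t)\to0$.

Let $s_n,y_n\to+\infty$, and choose $k=k(n)$ so that $y_n-x_k$ is bounded. By periodicity,
\[
U\big(s_n-m(s_n),y_n+\xi(y_n)\big)=U\big((s_n-t_k)(1+o(1)),\,y_n-x_k+o(1)\big).
\]
We must show that this differs from $u(s_n,y_n)$ by $o(1)$. Up to a subsequence, there are three cases.
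\begin{itemize}
\item If $s_n-t_k$ is bounded, this follows from \eqref{loc}.
\item If $s_n-t_k\to+\infty$, both quantities equal $\tilde p(y_n-x_k)+o(1)$, by \eqref{har} and Lemma~\ref{l:hair}.
\item If $s_n-t_k\to-\infty$, both tend to $0$. Indeed, a positive lower bound on $u(s_n,y_n)$ would give $t_k\le s_n+C$, again by \eqref{har} and Lemma~\ref{l:hair}.
\end{itemize}
This proves \eqref{CV}.\qed

\subsection{Proof of Theorem~\ref{t:nec}}\label{s:nec}

Assume \eqref{CV} with $m'\to0$, and now define $t_k$ by $t_k-m(t_k)=kL/c^*$. Then \eqref{loc} holds. So $U$ solves the equation of every limit medium $f_\infty$ along $(x_k)$. For almost every $x$, it follows that $f_\infty(x,U(t,x))=\tilde f(x,U(t,x))$ for all $t$. Since $U(\cdot,x)$ takes every value in $(0,\tilde p(x))$, we obtain \eqref{M}.

Suppose that \eqref{D} fails. The heat kernel lower bound gives $\limsup x^{-1}\log u(1,x)>-\lambda(\gamma)$ for some $\gamma<\gamma_*$. Take $c\in(c^*,c(\gamma))$. By Lemmas~\ref{l:speed}(i) and~\ref{l:hair}, $u(y_n/c,y_n)\ge p(y_n)/2$ along a sequence $y_n\to+\infty$. But \eqref{CV} implies $u(y_n/c,y_n)\to0$, a contradiction.\qed

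\section{Media in which convergence fails}

We now prove Theorem~\ref{t:counter}. Here $c^*=2$. We lower the growth rate by a small amount $\eta$ at all densities above a level that depends on $x$. This slows down the bulk of the front, but does not affect a curved path located far ahead of it. When this path finally emerges, the front moves at a speed larger than $2$.

\subsection{Construction of the medium}

We first choose $Z=Z_n\to+\infty$, $S=S_n>Z$, and positive nonincreasing functions $\eta=\eta_n$ on $\R_+$, such that $\eta_n(0)\to0$ and
\[
\begin{gathered}
\eta(s)\ge s^{-1/4}\ \text{ on }[Z,S],\qquad\eta(z)\le\Omega(e^{-z},x)\ \text{ for }z\ge0,\ 0\le x\le2S,\\
\frac1{100}\int_Z^S\sqrt{\eta(s)}\,\frac{ds}s\to\kappa\in\big(0,\tfrac1{10}\big].
\end{gathered}
\]
In case (i), we may assume $a\le1$, and we take $Z=\sqrt S$ and $\eta\equiv a(\log(2+2S))^{-2}$. In case (ii), we take $\eta(z)=\Omega(e^{-\max(z,Z)})$, and the divergence of the integral provides $S$. Note that $S/Z\to+\infty$.

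Passing to a subsequence, we assume that $Z_1$ is large, that all $\eta_n(0)$ are small, and that $S_n\ge2A_n^2$, where $A_1=1$ and $A_{n+1}=3S_n+1$. We omit the index $n$.

Let $\delta=\sqrt\eta/100$ on $[Z,S]$ and $\delta=0$ on $[0,Z)$. For $0\le s\le S$, define
\[
\mu(s)=\mu_0+\int_0^s\frac{\delta(\sigma)}\sigma\,d\sigma,\qquad\ell(s)=\int_0^s(\mu^2-1),\qquad P(s)=2\int_s^S\mu ,
\]
where $\mu_0\in(0,1)$ is fixed by the condition $\ell(S)=0$. The variable $s$ is the time remaining, $P(s)$ is the position of the path, and $e^{\ell(s)}$ is the density along it.

We have $0\le\mu(S)-\frac1S\int_0^S\mu=\frac1S\int_0^S\delta\to0$. Hence $\mu(S)\to1$ and $\mu_0\to1-\kappa$, and we may assume $0.8\le\mu\le1.1$. The function $\ell$ is convex, and
\[
-\min\big(s,P(s)\big)\le\ell(s)\le0,\qquad x_*:=P(0)\le2S .
\]
The function $\ell^\circ=\ell\circ P^{-1}$ is $1$-Lipschitz on $[0,x_*]$.

For $x\in[0,x_*]$, let
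\[
\rho^0(x,u)=\begin{cases}\eta\big(\log^+(1/u)\big)&\text{if }\log u\ge\ell^\circ(x),\\0&\text{otherwise.}\end{cases}
\]
This function is nondecreasing in $u$. Fix a smooth probability density $\beta$ supported in $(0,1)$. Let $0\le\chi\le1$ be continuous, supported in $[A-1,x_*]$, and equal to $1$ on $[A,x_*-1]$. Set
\[
\rho_n(x,u)=\chi(x)\int_0^1\rho^0(x,ue^{-b})\beta(b)\,db,\qquad f(x,u)=u(1-u)\Big(1-\sum_n\rho_n(x,u)\Big).
\]
The functions $\rho_n$ have disjoint supports in $x$. Each of them is smooth and nondecreasing in $u$, vanishes for $u<e^{-S_n}$, and satisfies $\rho_n+u\,\partial_u\rho_n\le C\eta_n(0)$. It follows that $\partial_ug\le-1/2$, and that $f$ has the regularity and the bounds stated in the theorem.

Let $u_0\le\mathbf 1_{(-\infty,0]}$, so that $u\le e^{2t-x}$. Put $T_*=T(x_*)$. Then $T_*\ge x_*/2-1>Z$.

\subsection{A bound along the path}

We claim that there is $K\ge2$ such that, for all large $n$,
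\begin{equation}\label{path}
u(T_*-s,P(s))\le e^{\ell(s)+K\sqrt s}\qquad\text{whenever }Z\le s\le S,\ P(s)\ge A,\ T_*-s\ge0 .
\end{equation}
If $T_*-s\le1$, this follows from $u\le e^{2t-x}$ and $\ell\ge-P$. Otherwise, suppose that \eqref{path} fails. Let $B=\sqrt s$, and let $a\ge1$ be a constant to be chosen. Use the coordinates
\[
t=T_*-aB-\sigma,\qquad y=P(\sigma)-x,\qquad0\le\sigma\le s-(a+1)B,\quad|y|\le B .
\]
In this tube, define
\[
\underline u=\exp\Big(\ell(\sigma)+\mu(\sigma)y-4B-B\big(\mu(s)-\mu(\sigma)\big)-\frac{4(s-\sigma)}s\Big)\cos\frac{\pi y}{2B}.
\]
A direct computation gives
\[
\frac{\partial_t\underline u-\partial_{xx}\underline u}{\underline u}=1-\mu'(\sigma)(y+B)-\frac4s+\frac{\pi^2}{4s}\le1-\frac1s .
\]
The tube lies in $A\le x\le x_*+B$, so it meets no other block. Also $\log\underline u\le\ell(\sigma)-2B$. This implies $\underline u\le1/s$, and $\log\underline u<\ell^\circ(x)$ for $x\le x_*$. Therefore $g(x,\underline u)=1-\underline u\ge1-1/s$, and $\underline u$ is a subsolution.

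At the initial time $T_*-s+B$, its support lies within distance $C_aB$ of $P(s)$, and $\underline u\le e^{\ell(s)+C_aB}$. By \eqref{har}, it lies below $u$ at that time if $K$ is large enough in terms of $a$. Hence $u(T_*-aB,x_*)\ge e^{-6B}$. For large $a$, Lemma~\ref{l:hair} gives $u(T_*,x_*)>1/2$, a contradiction. This proves \eqref{path}.

\subsection{A supersolution behind the path}

We now use the coordinates $t=T_*-s$ and $y=P(s)-x$, in the region
\[
\mathcal D=\{Z\le s\le S,\ t\ge0,\ A\le x\le P(s)\}.
\]
Let $\Psi(q)=q^2/(1+q)$. For $q\ge0$, we have $\Psi\ge q-1$, $0\le\Psi'\le(2q)^{1/4}$ and $\Psi''\le2$. Define
\[
h(s,y)=2\int_s^S\delta(\sigma)^2\,\Psi\Big(\frac y{\sigma\delta(\sigma)}\Big)d\sigma,\qquad
\overline u=\exp\big(\ell(s)+K\sqrt s+\mu(s)y+h(s,y)\big).
\]
Write $\delta=\delta(s)$ and $q=y/(s\delta)$. Since $\delta$ is nonincreasing on $[Z,S]$,
\begin{equation}\label{hest}
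-\partial_sh\ge2\delta^2(q-1),\qquad0\le\partial_yh\le10\,\delta\,q^{1/4},\qquad\partial_{yy}h\le4/s .
\end{equation}
Using $\mu'(s)y=\delta^2q$, we obtain
\begin{align*}
\frac{\partial_t\overline u-\partial_{xx}\overline u}{\overline u}
&=1-\frac K{2\sqrt s}-\mu'(s)y-\partial_sh-(\partial_yh)^2-\partial_{yy}h\\
&\ge1-\frac K{2\sqrt s}-\frac4s+\delta^2\big(q-2-100\sqrt q\big).
\end{align*}
The last bracket is at least $-2502$, while $\eta(s)=10^4\delta^2\ge s^{-1/4}$. So the right side is at least $1-\eta(s)$ for large $n$.

Next, for $x=P(\sigma)$ with $\sigma\ge s$,
\begin{equation}\label{level}
\log\overline u-\ell(\sigma)\ge K\sqrt s+\int_s^\sigma\big(1-\mu^2+2\mu(s)\mu\big)\ge K\sqrt s+\sigma-s .
\end{equation}
Thus $\log\overline u\ge1+\ell^\circ(x)$. We also have $\log\overline u\ge1+\ell(s)\ge1-s$. These two bounds give
\[
\rho_n(x,\overline u)\ge\rho^0(x,\overline u/e)\ge\eta(s).
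\]
Hence $g(x,\overline u)\le1-\eta(s)$, and $\overline u$ is a supersolution in $\mathcal D$.

We check the parabolic boundary of $\mathcal D$. On $x=P(s)$, we have $u\le\overline u$ by \eqref{path}. On $t=0$, $u$ vanishes. On $x=A=P(\sigma)$, we have $\sigma\ge S-A$ and $\ell(\sigma)\ge-A$, so \eqref{level} gives $\log\overline u\ge\sqrt\sigma-A\ge0$. Therefore $u\le\overline u$ in $\mathcal D$.

\subsection{End of the proof of Theorem~\ref{t:counter}}

Fix $c$ with $2<c<(1-\kappa)+(1-\kappa)^{-1}$. We evaluate $\overline u$ at $s=Z$ and $x=x_*-cZ$. There $y=(c-2\mu_0)Z$ and $\ell(Z)=(\mu_0^2-1)Z$, and $h=o(Z)$ by \eqref{hest}. Hence
\[
\log u(T_*-Z,x_*-cZ)\le\big(\mu_0c-1-\mu_0^2+o(1)\big)Z\to-\infty .
\]
By Lemma~\ref{l:hair}, this implies
\begin{equation}\label{fast}
T(x_*)-T(x_*-cZ)\le Z+C .
\end{equation}
So the front crosses arbitrarily long intervals with mean speed at least $c-o(1)$, where $c>2$.

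Suppose that \eqref{CV} held with $\xi\equiv0$ and some function $m$. Any limit of $u(T(y)+\cdot,y+\cdot)$ as $y\to+\infty$ solves \eqref{lim}, and at each time it would be a translate of the profile of $U$. Since it equals $1/2$ at $(0,0)$, it would be $U$ itself. Together with \eqref{Tlip}, this would give $T(y+1)-T(y)\to1/2$, and hence
\[
T(x_*)-T(x_*-cZ)=cZ/2+o(Z).
\]
This contradicts \eqref{fast}.\qed

\end{document}
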